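# Rapid mixing of the switch chain for every joint degree matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the restricted switch chain mixes in polynomial time on the set of all simple graphs with an arbitrary prescribed joint degree matrix. This was known only for at most two degree classes. When the classes are not too small, we show that the relaxation time is of the optimal order, the number of edges. In particular it is Θ(nd) for d-regular graphs, for every d ≤ n/2. We also obtain an FPRAS and an exactly uniform sampler. Rapid mixing, counting and sampling extend to classes in which degrees differ by one. With difference two, local chains can be reducible. With difference four, deciding whether a realization exists is NP-complete, which proves the conjectured NP-completeness of the partition adjacency matrix problem.

## 1. Introduction

An *instance* consists of a set $V$ of $n$ labelled vertices, a partition of $V$ into classes $V_i$, a degree $d(v)$ for each vertex, and a symmetric matrix $J$ of nonnegative integers. A *realization* is a simple graph with these degrees that has $J_{ij}$ edges between $V_i$ and $V_j$, and $J_{ii}$ edges inside $V_i$.

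Let $\Omega$ be the set of realizations, $m$ their number of edges, and $\Delta$ the maximum degree. Put $n_i=|V_i|$ and $\mathrm{vol}_i=\sum_{v\in V_i}d(v)$. The *spread* is the largest difference between two degrees in the same class.

General instances form the *partition adjacency matrix* model. A *joint degree matrix* (JDM) is the case where the classes are the sets of vertices of equal degree. Every JDM thus has spread 0.

A *switch* replaces edges $ux,vy$ by non-edges $uy,vx$, where the four vertices are distinct. It is *restricted* if $u$ and $v$ lie in the same class, and then it preserves $\Omega$. We study two standard chains. Each stays put with probability $1/2$. Otherwise it proposes $(u,v,x,y)$ and performs the restricted switch if it is legal.

- The **vertex chain** [EMT] proposes four distinct vertices uniformly.
- The **edge chain** [SP] picks a uniform oriented edge $(u,x)$, and then a uniform oriented edge $(v,y)$ with $v$ in the class of $u$.

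Both chains are symmetric. When discussing them we assume $|\Omega|\ge2$. The relaxation time is $t_{\rm rel}=1/(1-\lambda_2)$. After $t_{\rm rel}\ln(|\Omega|/\varepsilon)$ steps, the total variation distance to uniform is at most $\varepsilon$.

### Previous results

For a JDM the chains are irreducible [AGM, CDEM]. Bounding their mixing time has been open since the work of Amanatidis, Green and Mihail [AGM] and Stanton and Pinar [SP].

- Erdős, Miklós and Toroczkai [EMT] proved rapid mixing on the subset of *balanced* realizations. They asked for a rapidly mixing chain on all of $\Omega$.
- Rapid mixing on all of $\Omega$ was proved for one class by Cooper, Dyer and Greenhill [CDG], and for two classes by Amanatidis and Kleer [AK].
- Zhou [Zh] gave a uniform sampler for boundedly many classes, under restrictions on the degrees.

When only the degrees are prescribed, rapid mixing for all degree sequences was proved in 2026, by Fu, Qin and Wang [FQW] for bipartite graphs and by OpenAI [OAI] for simple graphs. These results do not cover the constraint $J$.

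For regular graphs, the method of [OAI] gives $t_{\rm rel}=O(m^2)$ for the edge chain. Tikhomirov and Youssef [TY] obtained the optimal order $m$ for regular bipartite graphs with $3\le d\le n^c$, where $c$ is a small constant. Robertson [Ro] gave improved mixing bounds for degree sequences with $m\gtrsim\Delta^8$.

### New results

**Theorem 1.** For every instance of spread at most 1, and in particular for every JDM,
$$t_{\rm rel}\le \tfrac32 n^4\quad\text{(vertex chain)},\qquad t_{\rm rel}\le 6m^2\quad\text{(edge chain)}.$$
The mixing times are therefore $O(n^6)$ and $O(m^3\log n)$, respectively.

The order $n^4$ is optimal. For $n\ge 8$, the JDM of the disjoint union of a four-vertex path and $K_{n-4}$ has two realizations, joined by a single switch.

**Theorem 2.** Suppose the spread is 0. Let $\Lambda$ be the maximum of 1 and the volumes $\mathrm{vol}_i$ of the classes with $2\le n_i<3\Delta$. Then the edge chain satisfies
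$$t_{\rm rel}\le 10^5\,m\Lambda=O(m\Delta^2).$$
Moreover, $m/3\le t_{\rm rel}\le10^5m$ in each of the following cases:

1. every class has at least $3\Delta$ vertices;
2. all degrees equal $d$, and every class has at least $\max(2d,4)$ vertices.

Case 2 determines the order of the spectral gap of the ordinary switch chain on regular graphs, and on regular bipartite graphs, at all densities up to one half.

**Theorem 3.** For instances of spread at most 1, there is a fully polynomial randomized approximation scheme (FPRAS) for $|\Omega|$. If $\Omega\neq\emptyset$, an exactly uniform realization can be generated in expected time polynomial in $n$.

**Theorem 4.**

1. For every even $n\ge6$, some instance of spread 2 has exactly two realizations, and their symmetric difference has $n$ edges.
2. Deciding whether $\Omega\ne\emptyset$ is NP-complete for instances of spread at most 4. This holds both for classes of size at most 3 and for at most $\sqrt n$ classes.

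Part 1 shows that Theorem 1 cannot extend to spread 2, even with larger local moves. Part 2 proves the NP-completeness conjecture stated by Erdős, Hartke, van Iersel and Miklós [EHIM].

### Method and credit

We use the squared-generator method of Caputo [Ca], applied to pair resamplings as in [FQW, OAI]. Lemma 6 is the three-row inequality of [FQW], in the graph form given in [OAI]. Lemma 7 is a variant of the disjoint-pair estimate of [OAI]. We include short proofs of both.

In [OAI], negative interactions are cancelled against the switch energy of *all* vertex pairs. Here only pairs within a class are available, and the key inequality of [OAI] becomes false (see Section 5). Our replacement is Lemma 8. It shows that when two vertices have nearly equal degrees, their total interaction with all classes is bounded independently of the number of classes. Theorem 2 rests on a new strict improvement of the three-row inequality, Lemma 9.

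## 2. Pair resampling

Functions on $\Omega$ carry the inner product $\langle f,g\rangle=\sum_G f(G)g(G)$. We write $A\succeq B$ if $A-B$ is positive semidefinite. An operator $A$ has *gap at least $\gamma$* if $\langle f,Af\rangle\ge\gamma\|f\|^2$ whenever $f$ has mean zero. Until Section 8, the spread is at most 1.

Call a pair $a=\{u,v\}$ *admissible* if it lies in one class. Given $G\in\Omega$, let $Z_a$ be the set of vertices outside $a$ with exactly one neighbour in $a$. For $z\in Z_a$, put $\sigma_z=1$ if that neighbour is $u$, and $\sigma_z=-1$ otherwise. Reassigning these neighbours while keeping the degrees gives another realization. The graphs so obtained form the *$a$-fibre* of $G$. It is a copy of the slice
$$\Big\{\sigma\in\{\pm1\}^{Z_a}:\ \sum_z\sigma_z=d(u)-d(v)\Big\}.$$
Uniform resampling within a fibre is the Curveball trade [CBS].

Let $E_a$ average over $a$-fibres. Then $h_a=I-E_a$ is an orthogonal projection. Put
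$$H_i=\sum_{a\subseteq V_i}h_a,\qquad H=\sum_iH_i .$$

For any pair $b$ disjoint from $a$, let $M_{ab}\subseteq\Omega$ be the set of graphs in which the edges between $a$ and $b$ form a perfect matching. Let $\tau_{ab}$ exchange the two such matchings and fix all graphs outside $M_{ab}$. Then $S_{ab}=(I-\tau_{ab})/2$ is an orthogonal projection. Put
$$L_a=\sum_{b\cap a=\emptyset}S_{ab},\qquad L_i=\sum_{a\subseteq V_i}L_a .$$
Counting proposals gives
$$I-P_{\rm vertex}=\frac{2\sum_iL_i}{n(n-1)(n-2)(n-3)},\qquad I-P_{\rm edge}=\frac1m\sum_{i:\,\mathrm{vol}_i>0}\frac{L_i}{\mathrm{vol}_i}.\tag{1}$$

On an $a$-fibre, $\tau_{ab}$ transposes two coordinates if $b\subseteq Z_a$, and is the identity otherwise. So $2L_a$ is the Laplacian of a Johnson graph. Its least nonzero eigenvalue is $|Z_a|$ whenever the fibre has more than one point [DS]. Hence, on each fibre,
$$L_a\succeq \tfrac12|Z_a|\,h_a\succeq h_a.\tag{2}$$

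**Lemma 5.** Restricted switches connect $\Omega$. Consequently the kernel of $H$ consists of the constants.

*Proof.* We follow the balancing argument of [CDEM]. Let $e_j(v)$ be the number of neighbours of $v$ in $V_j$.

Suppose $u,v$ lie in one class, with $e_j(u)>e_j(v)$ and $e_l(u)<e_l(v)$. Then some $x\in V_j\setminus\{u,v\}$ is adjacent to $u$ but not to $v$, and some $y\in V_l\setminus\{u,v\}$ is adjacent to $v$ but not to $u$. Switching $ux,vy$ transfers one unit of $e_j$ from $u$ to $v$, and one unit of $e_l$ from $v$ to $u$. No other count changes.

If $e_j(u)\ge e_j(v)+2$, a suitable $l$ exists because the spread is at most 1. The transfer then strictly decreases $\sum_{v,j}e_j(v)^2$. We may therefore assume that each $e_j$ varies by at most 1 on each class.

Subtract from each column of $(e_j(v))_{v\in V_i,\,j}$ the floor of its average. The result is a 0/1 matrix whose margins are determined by the instance. Any two such matrices are connected by $2\times2$ interchanges [Ry], and each interchange is a transfer as above.

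It remains to connect two realizations with the same counts $e_j(v)$. They have the same degrees inside each class and between each two classes. Switches connect the simple graphs with given degrees [Ha], and also the bipartite graphs with given degrees [Ry]. All the switches used here are restricted. ∎

## 3. Three vertices

Let $T=\{1,2,3\}$ lie in one class, and put $H_T=\sum_{a\subset T}h_a$. Partition $\Omega$ into *$T$-cells* by fixing the graph outside $T$ and the number of neighbours in $T$ of every outside vertex. The degrees then fix the number of edges inside $T$.

We describe a graph in a cell by placing labelled *tokens* on $T$.

- An outside vertex with one neighbour in $T$ is a positive token, placed at that neighbour.
- An outside vertex with two neighbours in $T$ is a negative token, placed at its non-neighbour.
- If $T$ spans one edge, there is one more negative token, placed at the vertex missed by that edge.
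- If $T$ spans two edges, there is one more positive token, placed at their common vertex.

Let $p_i$ and $q_i$ count the positive and negative tokens at $i$. The degree of $i$ is $p_i-q_i$ plus a constant that depends only on the cell. So the cell is the set of all placements with $p_i-q_i=\delta_i$, where the $\delta_i$ are fixed and $\delta_i-\delta_j=d(i)-d(j)$.

The tokens at 1 or 2 correspond bijectively to $Z_{\{1,2\}}$. The extra token, when it is at 1 or 2, corresponds to vertex 3. A $\{1,2\}$-fibre is thus obtained by fixing the set of tokens at 3.

Put $c_i=\min(p_i,q_i)$. The vector $c$ ranges over all nonnegative integer triples with a fixed sum. Counting placements shows that its law is proportional to $\prod_iW_i(c_i)$, where
$$W_i(y)=\frac1{y!\,(y+|\delta_i|)!}.$$
On an $\{i,j\}$-fibre with $c_i+c_j=s$, the law of $c_i$ is $P_s(y)\propto W_i(y)W_j(s-y)$. For $0\le y\le s$,
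$$\frac{P_{s+1}(y)}{P_s(y)}\ \propto\ \frac1{(s+1-y)(s+1-y+|\delta_j|)}\quad\text{is increasing in }y.\tag{3}$$
So $c_i$ is stochastically increasing in $s$, and by symmetry so is $c_j$. Under the quantile coupling, raising $s$ by one therefore raises one of $c_i,c_j$ by one and leaves the other unchanged.

**Lemma 6** ([FQW, OAI]). On each $T$-cell, $H_T$ has gap at least 1. Hence $H_T^2\succeq H_T$.

*Proof.* Let $H_Tf=\lambda f$ on a cell, with $\lambda<1$. We show that $f$ is constant.

Let $\pi$ exchange two tokens of the same sign. It commutes with $H_T$, so $g=f-f\circ\pi$ satisfies $H_Tg=\lambda g$. The function $g$ vanishes when the two tokens are at the same vertex. If they occupy the two vertices of a pair $a$, then the $a$-fibre is $\pi$-invariant, so $h_ag=g$ on it. Thus $\sum_a\|h_ag\|^2\ge\|g\|^2$, which forces $g=0$. Hence $f$ depends only on $c$.

Call two vectors $c,c'$ adjacent if they differ by moving one unit between two coordinates. Let $\ell$ be the largest difference of $f$ between adjacent vectors. Suppose the unit moves between coordinates 1 and 2. Then $E_{\{1,2\}}f$ agrees at $c$ and $c'$. By the coupling above, each of $E_{\{1,3\}}f$ and $E_{\{2,3\}}f$ differs by at most $\ell$. Since $\sum_aE_af=(3-\lambda)f$, we get $(3-\lambda)\ell\le2\ell$. So $\ell=0$. ∎

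## 4. Disjoint pairs

Fix a function $f$. For disjoint admissible pairs $a,b$, define
$$D_{ab}=\sum_F\frac{\langle h_af,\mathbf 1_{F\cap M_{ab}}\rangle^2}{|F\cap M_{ab}|},$$
where $F$ ranges over the $a$-fibres that meet $M_{ab}$.

**Lemma 7.** $\ \langle h_af,h_bf\rangle\ge\|S_{ab}f\|^2-\sqrt{D_{ab}D_{ba}}$.

*Proof.* Partition $\Omega$ into cells by fixing:

- the graph outside $a\cup b$;
- whether $a$ and $b$ are themselves edges;
- for each outside vertex, its number of neighbours in $a$ and its number of neighbours in $b$.

Each cell is a union of $a$-fibres and also of $b$-fibres. By Cauchy–Schwarz it suffices to prove the inequality on one cell. There the number $s$ of edges between $a$ and $b$ is fixed.

A graph in the cell is a triple $(\alpha,X,\beta)$. Here $\alpha$ and $\beta$ record the edges from $a$ and from $b$ to outside vertices, and $X$ is the $2\times2$ adjacency matrix between $a$ and $b$. The only compatibility conditions are that $\alpha$ prescribes the row sums of $X$ and $\beta$ prescribes its column sums. The operator $E_a$ is conditional expectation given $\beta$, and $E_b$ is conditional expectation given $\alpha$.

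We assign *types* to the values of $\alpha$ and $\beta$ that occur in the cell.

- If $s\ne2$, every value has type 0. Each pair $(\alpha,\beta)$ admits exactly one $X$.
- If $s=2$, a value has type 0 if it prescribes the sums $(1,1)$, and type 1 otherwise. A pair $(\alpha,\beta)$ admits two, one or zero matrices $X$, according as zero, one or two of its members have type 1.

Let $\mathcal W$ be the space of functions of the two types. The conditional law of $\alpha$ given $\beta$ depends only on the type of $\beta$, and vice versa. Therefore $E_a$ and $E_b$ preserve $\mathcal W$, and $E_aE_b$ has range in $\mathcal W$. Being self-adjoint, $E_a$ and $E_b$ also preserve $\mathcal W^\perp$. It follows that $E_aE_b=0$ on $\mathcal W^\perp$.

On $\mathcal W^\perp$, then, $h_ah_b$ is the orthogonal projection onto the common kernel of $E_a$ and $E_b$. Since $\tau_{ab}$ preserves $\alpha$ and $\beta$, the range of $S_{ab}$ lies in $\mathcal W^\perp$ and in this common kernel. Let $g$ be the projection of $f$ onto $\mathcal W$. We obtain
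$$\langle h_af,h_bf\rangle\ge\|S_{ab}f\|^2+\langle h_ag,h_bg\rangle .$$

If $s\ne2$, then $g$ is constant and we are done. Let $s=2$. Then $h_ag$ vanishes where $\beta$ has type 1, and $h_bg$ vanishes where $\alpha$ has type 1. The rest of the cell is its intersection $M$ with $M_{ab}$, which we may assume is nonempty. On $M$ the two functions are constants $\mu_a,\mu_b$, so $\langle h_ag,h_bg\rangle=|M|\mu_a\mu_b$.

Since $\mathbf 1_M\in\mathcal W$, we have $|M|\mu_a=\langle h_af,\mathbf 1_M\rangle$. Splitting $M$ among the $a$-fibres and using Cauchy–Schwarz shows that $|M|\mu_a^2$ is at most the cell's contribution to $D_{ab}$. The same holds with $a$ and $b$ exchanged. ∎

The next lemma bounds these errors when they are summed over all classes at once.

**Lemma 8.** Let $F=\{\sigma\in\{\pm1\}^Z:\sum_z\sigma_z=\delta\}$ with $|\delta|\le1$. Partition $Z$ into parts, and let $\mathcal B$ be the set of pairs that lie within a part. For $b=\{x,y\}$ put $M_b=\{\sigma\in F:\sigma_x\ne\sigma_y\}$. If $g:F\to\mathbb R$ has mean zero, then
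$$\sum_{b\in\mathcal B}\frac{\langle g,\mathbf 1_{M_b}\rangle^2}{|M_b|}\le\frac23\|g\|^2,$$
unless $Z$ is a single part of size four. In that case the bound holds with 1 in place of $2/3$.

*Proof.* If $|Z|\le2$, the left side is zero. Otherwise let $N\ge4$ be $|Z|$ rounded up to an even number.

If $|Z|$ is odd, append a coordinate equal to $-\delta$, and multiply the whole vector by an independent uniform sign. This gives a uniform zero-sum vector in $\{\pm1\}^N$ and does not change the events $M_b$. So we may compute their joint probabilities on the zero-sum slice.

Expanding $\mathbb E[\sigma_1\sum_z\sigma_z]=0$ and $\mathbb E[\sigma_1\sigma_2\sigma_3\sum_z\sigma_z]=0$ gives
$$\mathbb E\,\sigma_1\sigma_2=-r,\qquad \mathbb E\,\sigma_1\sigma_2\sigma_3\sigma_4=r',\qquad\text{where } r=\frac1{N-1},\quad r'=\frac{3r}{N-3}.$$
In particular $\Pr(M_b)=(1+r)/2$.

The left side of the lemma is $\sum_{b\in\mathcal B}\langle g,\phi_b\rangle^2$, where $\phi_b=(\mathbf 1_{M_b}-\Pr(M_b))/\sqrt{|M_b|}$. It suffices to bound the largest eigenvalue of the Gram matrix of these vectors. This is a principal submatrix of the matrix $\Gamma$, indexed by all pairs of the $N$ coordinates, given by
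$$2(1+r)\,\Gamma_{bb'}=\begin{cases}1-r^2,&b=b',\\-r-r^2,&|b\cap b'|=1,\\ r'-r^2,&b\cap b'=\emptyset.\end{cases}$$

For each coordinate $x$, the sum $\sum_{b\ni x}\mathbf 1_{M_b}$ is constant. So $\Gamma$ kills the indicator vector of each star $\{b:b\ni x\}$.

Let $t$ be orthogonal to all these vectors. Its entries on the pairs meeting $b$ in one point sum to $-2t_b$. Its entries on the pairs disjoint from $b$ sum to $t_b$. Therefore
$$\Gamma t=\frac{1+2r+r'}{2(1+r)}\,t=\frac{N-2}{2(N-3)}\,t .$$
This eigenvalue is at most $2/3$ for $N\ge6$, and equals 1 for $N=4$.

For $N=4$, the three kinds of entries of $\Gamma$ are $1/3$, $-1/6$ and $1/3$. Unless $Z$ is a single part of size four, $\mathcal B$ is contained in a triangle or in a set of two disjoint pairs. The absolute row sums of the submatrix are then at most $2/3$. ∎

## 5. Proof of Theorem 1

All pairs in this section are admissible. Expand
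$$\|Hf\|^2=\sum_a\|h_af\|^2+\sum_{|a\cap b|=1}\langle h_af,h_bf\rangle+\sum_{a\cap b=\emptyset}\langle h_af,h_bf\rangle ,\tag{4}$$
where the last two sums are over ordered pairs $(a,b)$.

Two pairs that share one vertex span a triple $T$ inside one class. So the middle sum equals $\sum_T\langle f,(H_T^2-H_T)f\rangle$. This is nonnegative by Lemma 6.

By Lemma 7 and the inequality $2\sqrt{D_{ab}D_{ba}}\le D_{ab}+D_{ba}$, the last sum is at least
$$-\sum_a\ \sum_{b\cap a=\emptyset}\big(D_{ab}-\|S_{ab}f\|^2\big).$$
Fix $a$ and an $a$-fibre. Let $g$ be the restriction of $h_af$ to the fibre, and partition $Z_a$ by the classes. By Lemma 8, the fibre contributes at most $\frac23\|g\|^2$ to the inner sum, unless $Z_a$ consists of four vertices of one class.

In that case the $D$-terms contribute at most $\|g\|^2$. Every pair in $Z_a$ is then admissible, so the $S$-terms contribute at least $\|g\|^2$ by (2). The net contribution is at most zero.

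Hence
$$\|Hf\|^2\ge\tfrac13\sum_a\|h_af\|^2=\tfrac13\langle f,Hf\rangle .$$
So every nonzero eigenvalue of $H$ is at least $1/3$. By Lemma 5, $H$ has gap at least $1/3$. By (2), so does $\sum_iL_i$.

The relaxation bounds follow from (1) and $\mathrm{vol}_i\le2m$. The mixing bounds follow from $|\Omega|\le\min(2^{n^2},n^{2m})$. ∎

*Remark.* The inequality $H^2\succeq H$ of [OAI] fails in our setting. Take two classes $a,b$ of size 2 and degree 2, joined by two edges. Join each of them also to two one-vertex classes of degree 1. Let $f=1$ if the two $a$–$b$ edges share a vertex in $a$, let $f=-1$ if they share a vertex in $b$, and let $f=0$ otherwise. These cases comprise 4, 4 and 8 graphs, and $Hf=\frac23f$.

## 6. The optimal relaxation time

In this section the spread is 0, and $d_i$ is the common degree in $V_i$. In each $T$-cell we have $\delta_1=\delta_2=\delta_3=\delta$. Call the cell *exceptional* if it has exactly two positive and two negative tokens.

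### 6.1 A strict three-vertex inequality

**Lemma 9.** On every non-exceptional $T$-cell, $H_T$ has gap at least $2-2/\sqrt6>7/6$.

*Proof.* By exchanging the names of the signs, assume $\delta\ge0$. Then $c_i$ is the number of negative tokens at $i$. Let $q=c_1+c_2+c_3$.

*Reduction to one vertex.* Let $Y_i$ be the set of tokens at $i$. The triple $(Y_1,Y_2,Y_3)$ is exchangeable, so
$$(K\phi)(Y_1)=\mathbb E[\phi(Y_2)\mid Y_1]$$
defines a self-adjoint operator for the law of $Y_1$. Its eigenvalues are at least $-1/2$, because $\mathbb E\big(\sum_i\phi(Y_i)\big)^2\ge0$.

Let $f\neq0$ have mean zero, and suppose $H_Tf=\lambda f$ with $\lambda<3/2$. Put $\phi_i(Y_i)=\mathbb E[f\mid Y_i]$. Then $(3-\lambda)f=\sum_i\phi_i(Y_i)$. Conditioning on $Y_i$ gives
$$(2-\lambda)\phi_i=\sum_{j\ne i}K\phi_j.$$
Hence $K(\phi_i-\phi_j)=-(2-\lambda)(\phi_i-\phi_j)$, which forces $\phi_1=\phi_2=\phi_3$. So $K$ has a mean-zero eigenfunction with eigenvalue $\kappa=1-\lambda/2>0$. We must show that $\kappa\le1/\sqrt6$.

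*A normal form.* The operator $K$ commutes with transpositions of tokens of equal sign. Choose a nonzero mean-zero $\kappa$-eigenfunction $\phi$ that is antisymmetric under as many disjoint such transpositions as possible. Call them $(\alpha_1\beta_1),\dots,(\alpha_r\beta_r)$, where $r\ge0$.

Then $\phi$ is symmetric in the remaining tokens of each sign, since otherwise we could antisymmetrize once more. Therefore
$$\phi(Y_1)=\psi(c_1)\prod_{j=1}^r\big(\mathbf 1[\alpha_j\in Y_1]-\mathbf 1[\beta_j\in Y_1]\big).$$
Here $\psi$ is defined on the integer interval of values of $c_1$ for which the product can be nonzero.

Fix $Y_1$ with nonzero product, and *mark* the token of each pair that is not at vertex 1. Let $\mathcal E$ be the event that all marked tokens are at vertex 2. The eigenvalue equation becomes
$$\kappa\,\psi(c_1)=(-1)^r\,\mathbb E[\mathbf 1_{\mathcal E}\,\psi(c_2)\mid Y_1].\tag{5}$$

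Put $s=q-c_1$ and $k=s+\delta$. There are $2k$ tokens at vertices 2 and 3, and $s$ of them are negative. Call one of these tokens *in* if it is positive and at 2, or negative and at 3. Call it *out* otherwise.

Given $Y_1$, the tokens that are in form a uniform $k$-subset, and $c_2$ counts the negative tokens that are out. So the law $P_s$ of $c_2$ is hypergeometric. It has mean $s/2$ and variance
$$v_s=\frac{s(2k-s)}{4(2k-1)}\le\frac{k^2}{4(2k-1)}\le\frac k4\qquad(v_s=0\text{ if }k=0).\tag{6}$$

*Case $r\ge2$.* Considering just two marked tokens gives $\Pr(\mathcal E\mid Y_1)\le k/(4k-2)$. This is at most $1/2$, and at most $1/3$ if $k\ge2$.

Suppose $k=1$ and $\mathcal E$ occurs. Then vertex 3 has no tokens, so $\delta=0$. The two marked tokens therefore have opposite signs, and $c_2=1$. The marked negative token has a partner, so $q\ge2$. In fact $q\ge3$, because the cell is not exceptional. So the value of $k$ associated with $c_2$ is $q-1\ge2$.

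Thus two successive applications of (5) never both have $k=1$. It follows that $\kappa^2\max|\psi|\le\frac16\max|\psi|$.

*A contraction principle.* In each of the two remaining cases we find a nonzero function $\eta$ on an integer interval such that $-2\kappa\,\eta(y)$ is an average of $\eta$, for every $y$. The averaging laws for consecutive $y$ will be stochastically ordered, with means differing by at most $2/3$.

Since $\kappa>0$, such an $\eta$ is not constant. Let $\ell=\max_y|\eta(y+1)-\eta(y)|$. A monotone coupling gives $2\kappa\ell\le\frac23\ell$, so $\kappa\le1/3$.

*Case $r=1$.* Here $\Pr(\mathcal E\mid Y_1)=1/2$, and we take $\eta=\psi$. Given $\mathcal E$, the law of $c_2$ is proportional to $(y+\delta)P_s(y)$ if the marked token is positive, and to $yP_s(y)$ if it is negative. By (3), both laws increase stochastically with $s$. Their means are, respectively,
$$\frac s2+\frac{s}{4k-2}\qquad\text{and}\qquad\frac{s+1}2-\frac{s-1}{4k-2},$$
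where $k\ge\max(s,1)$. When $s$ and $k$ both increase by one, the first mean increases by at most $\frac12+\frac1{4k+2}\le\frac23$. The second increases by at most $\frac12$. The principle applies.

*Case $r=0$.* Now $\psi$ is nonconstant on $\{0,\dots,q\}$. Take $\eta(y)=\psi(y+1)-\psi(y)$.

We pass from $P_s$ to $P_{s+1}$ as follows. Add one positive and one negative token, with one in and the other out, chosen by a fair coin. Then exchange the status of the new negative token with that of a uniform choice among the $2k+1$ tokens other than the new positive one. The tokens that are now in form a uniform $(k+1)$-subset.

The count $c_2=y$ either stays fixed or increases by one. It increases with probability
$$\frac12\Big(1-\frac{y+\delta}{2k+1}\Big)+\frac12\cdot\frac{s-y+\delta}{2k+1}=\frac12\Big(1+\frac{s-2y}{2k+1}\Big).$$
Subtracting consecutive instances of (5) gives, for $0\le s<q$,
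$$-2\kappa\,\eta(q-1-s)=\sum_yR_s(y)\eta(y),\qquad R_s(y)=\Big(1+\frac{s-2y}{2k+1}\Big)P_s(y).$$
Each $R_s$ is a probability law, since $P_s$ has mean $s/2$.

The ratio $(2k+s+4-2y)/(2k+s+1-2y)$ increases in $y$ on $0\le y\le s$. Together with (3), this shows that $R_s$ increases stochastically with $s$. The mean of $R_s$ is $s/2-2v_s/(2k+1)$, and the subtracted term lies in $[0,1/6]$ by (6). So consecutive means differ by at most $2/3$, and the principle applies. ∎

### 6.2 Comparison with single switches

Inequality (2) is weak on fibres where $Z_a$ is small. The next lemma removes this loss.

**Lemma 10.** On a $T$-cell with $t$ tokens, $\ \sum_{a\subset T}L_a\succeq \frac{t}{288}H_T$.

*Proof.* Since $H_T\preceq3I$, it suffices to show that $\sum_{a\subset T}L_a$ has gap at least $t/96$. For $t\le96$ this follows from (2) and Lemma 6. So let $t>96$, and let $g$ have mean zero on the cell.

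Let $A_a$ be the contribution to $\|h_ag\|^2$ of the fibres with $|Z_a|\ge t/4$. The other $\{1,2\}$-fibres make up the event $B$ that vertex 3 holds more than $3t/4$ tokens.

On any $\{1,3\}$-fibre, the number of tokens at 3 has mean at most $t/2$. Its variance is also at most $t/2$, by (6). Chebyshev's inequality shows that $B$ has conditional probability at most $8/t$. Moreover $|Z_{\{1,3\}}|\ge t/4$ on $B$. Therefore
$$\|\mathbf 1_Bh_{\{1,2\}}g\|^2\le\|\mathbf 1_Bg\|^2\le2\|\mathbf 1_Bh_{\{1,3\}}g\|^2+2\|\mathbf 1_BE_{\{1,3\}}g\|^2\le2A_{\{1,3\}}+\frac{16}t\|g\|^2 .$$
Sum the three cyclic versions of this bound and use Lemma 6:
$$\|g\|^2\le\langle g,H_Tg\rangle\le3\sum_aA_a+\frac{48}t\|g\|^2 .$$
Hence $\sum_aA_a\ge\|g\|^2/6$. By (2), $\sum_a\langle g,L_ag\rangle\ge\frac t8\sum_aA_a\ge\frac t{48}\|g\|^2$. ∎

### 6.3 Proof of Theorem 2

Call a class $V_i$ *large* if $n_i\ge48$ and at least one of the following holds:

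- $n_i\ge3\Delta$;
- $n_i\ge2\Delta$ and $d_i\ge7$.

Call it *small* otherwise. An admissible pair is large or small according to its class. Write $N[z]$ for the closed neighbourhood of $z$.

**Step 1: two counts.** Let $a=\{u,v\}$ lie in a large class $V_i$, and fix an $a$-fibre with more than one point. For each $w\in V_i\setminus a$, the fibre lies in a single $(a\cup\{w\})$-cell.

We claim that at most $2n_i/3$ of these cells are exceptional. An exceptional cell has $\delta=0$, so half of the tokens on $a$ are negative. Hence $w\in N[z]$ for at least half of the vertices $z\in Z_a$. Since $|N[z]\setminus a|\le\Delta$ for each such $z$, there are at most $2\Delta$ such $w$. This proves the claim if $n_i\ge3\Delta$.

Now suppose $d_i\ge7$ and some cell is exceptional. Then $|Z_a|\le4$, so $u$ and $v$ have at least four common neighbours. A common neighbour $z$ with $w\notin N[z]$ is a negative token at $w$. In an exceptional cell there is at most one such token, because another negative token lies on $a$. So $w\in N[z]$ for at least three quarters of the common neighbours. There are at most $4\Delta/3$ such $w$, and the claim follows.

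Lemmas 6 and 9 now give, for every large class,
$$\sum_{T\subseteq V_i}(H_T^2-H_T)\succeq\frac16\Big(\frac{n_i}3-2\Big)H_i.\tag{7}$$

Next we count tokens. Since the fibre has more than one point, $u$ has at least $\max(1,d_i-1)\ge d_i/2$ neighbours $z\ne v$. Each of them is a token for every $w\in V_i\setminus(N[z]\cup\{v\})$, and there are at least $n_i-\Delta-2\ge n_i/4$ such $w$. So the token counts of the cells sum to at least $d_in_i/8$.

Summing Lemma 10 over all triples in $V_i$ counts each $L_a$ exactly $n_i-2$ times. Thus, for every large class,
$$L_i\succeq\frac{d_i}{2304}H_i.\tag{8}$$

**Step 2: a weighted gap.** Let $\omega_a=1/n_i$ if $a$ lies in a large class $V_i$, and let $\omega_a=1$ if $a$ is small. Put $\widetilde H=\sum_a\omega_ah_a$, and expand $\|\widetilde Hf\|^2$ as in (4).

If $a$ is small and $b$ is large, set $\theta_{ab}=1/2$ and $\theta_{ba}=2$. If both are small or both are large, set $\theta_{ab}=1$. Then
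$$2\omega_a\omega_b\sqrt{D_{ab}D_{ba}}\le\theta_{ab}\,\omega_a^2D_{ab}+\theta_{ba}\,\omega_b^2D_{ba}.$$
By Lemma 7, the disjoint admissible pairs contribute at least $-\sum_aQ_a$, where
$$Q_a=\sum_{b\cap a=\emptyset}\big(\theta_{ab}\,\omega_a^2D_{ab}-\omega_a\omega_b\|S_{ab}f\|^2\big).$$

For large $a$, Lemma 8 gives $Q_a\le2\omega_a^2\|h_af\|^2$.

For small $a$, we have $Q_a\le\frac23\|h_af\|^2$. On each fibre this follows from Lemma 8, unless $Z_a$ consists of four vertices of one class. If that class is small, the $S$-terms cancel the $D$-terms as in Section 5. If it is large, the factor $\theta_{ab}=1/2$ suffices.

For intersecting pairs we use (7) in large classes and Lemma 6 in small ones. In the resulting lower bound for $\|\widetilde Hf\|^2$, the coefficient of $\|h_af\|^2$ is at least $1/3$ for small $a$. For large $a$ it is at least
$$\omega_a^2\Big(1+\frac{n_i}{18}-\frac13-2\Big)\ge\omega_a^2\,\frac{n_i}{36}=\frac{\omega_a}{36},$$
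since $n_i\ge48$. Thus $\widetilde H^2\succeq\widetilde H/36$. By Lemma 5, $\widetilde H$ has gap at least $1/36$.

**Step 3: upper bounds.** A small class with $n_i\ge2$ has $\mathrm{vol}_i\le\max(\Lambda,48^2)\le2304\Lambda$. By (1), (2) and (8),
$$I-P_{\rm edge}\succeq\frac{\widetilde H}{2304\,m\Lambda}.$$
So $t_{\rm rel}\le36\cdot2304\,m\Lambda<10^5m\Lambda$.

In cases 1 and 2 of the theorem, every small class has $d_i\le n_i<48$. The same argument then works with 1 in place of $\Lambda$.

**Step 4: the lower bound.** Assume case 1 or 2. Let $X_e$ indicate that the vertex pair $e$ is an edge. If $e$ meets $V_i$, symmetry within $V_i$ gives $\mathbb EX_e\le\Delta/(n_i-1)\le2/3$. Hence $\sum_e\operatorname{Var}X_e\ge m/3$.

One step of the chain changes at most two indicators in expectation. So the Dirichlet forms $\frac12\mathbb E(X_e(G')-X_e(G))^2$ sum to at most 1. The Poincaré inequality gives $t_{\rm rel}\ge m/3$. ∎

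## 7. Proof of Theorem 3

**Repairing degrees.** Two conditions are necessary for $\Omega\ne\emptyset$. Each $J_{ij}$ must be at most the number of available vertex pairs, and $\mathrm{vol}_i=J_{ii}+\sum_jJ_{ij}$ must hold for all $i$. Assume both, and let $G$ be any simple graph with edge counts $J$.

If the degrees of $G$ are wrong, some class contains vertices $u,v$ with $\deg u>d(u)$ and $\deg v<d(v)$. Since the spread is at most 1, $\deg u>\deg v$. So we can replace some edge $ux$ by a non-edge $vx$. This preserves $J$ and lowers $\sum_z|\deg z-d(z)|$ by 2.

The two conditions are therefore sufficient, and a realization can be found in polynomial time. Theorem 1 then gives an almost uniform sampler.

**Counting.** Choose $J_{ij}>0$ and lower it by one. Lower a largest degree in $V_i$ by one, and then a largest degree in $V_j$ by one. The new instance is feasible and has spread at most 1. Let $\Omega'$ be its set of realizations.

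Join $G\in\Omega$ to $G'\in\Omega'$ if $|G\triangle G'|\le5$, and let $\nu$ be the degree function of this bipartite graph. Deleting a $V_i$–$V_j$ edge from $G\in\Omega$ leaves total degree error at most 4 for the new instance. At most two repairs correct this. Adding such an edge to $G'\in\Omega'$ works in the same way. Thus $1\le\nu\le n^{10}$, and $\nu$ is computable in polynomial time by enumeration.

Double counting gives
$$\frac{|\Omega|}{|\Omega'|}=\frac{\mathbb E_{\Omega'}\,\nu}{\mathbb E_{\Omega}\,\nu}.$$
By Theorem 1 and Hoeffding's inequality, each expectation can be estimated within relative error $\varepsilon/(10m)$, with failure probability at most $1/(8m)$, in time polynomial in $n$ and $1/\varepsilon$. After $m$ reductions, the only realization is the empty graph. Multiplying the estimated ratios gives the FPRAS.

**Exact sampling.** We correct the finite-time law of the chain, as [OAI] does for degree sequences. Let $\pi$ be uniform on $\Omega$, and let $\eta=2^{-Cn^2}$ for a large constant $C$. By Theorem 1, after $O(n^6)$ steps the law $\mu$ of the vertex chain satisfies $\mu\le(1+\eta)\pi$ pointwise.

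With probability $1-\eta$, output the state of the chain. Otherwise compute $\mu$ exactly, and sample from the probability distribution $(\pi-(1-\eta)\mu)/\eta$. The output is exactly uniform. The second branch takes expected time $2^{O(n^2)}$, so for large $C$ the overall expected time is polynomial. ∎

## 8. Proof of Theorem 4

**Part 1.** Take classes $\{u_i,v_i\}$ for $i\in\mathbb Z/\ell\mathbb Z$, where $\ell=n/2\ge3$. Prescribe $d(u_i)=3$ and $d(v_i)=1$, with two edges between consecutive classes and no other edges.

The two edges between classes $i$ and $i+1$ contribute at most 3 to $\deg u_i+\deg u_{i+1}$. The required total is $3\ell$, so equality holds for every $i$. The two edges are therefore $u_iu_{i+1}$ and one of $u_iv_{i+1}$, $v_iu_{i+1}$. Since each $v_i$ has degree 1, the same choice is made for all $i$. This gives exactly two realizations, with symmetric difference $2\ell=n$.

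**Part 2.** Membership in NP is clear. For hardness, start with a 3-CNF formula and apply the standard occurrence splitting [To]:

1. Duplicate the clauses, so that every variable occurs at least twice.
2. Replace the occurrences of each variable by new variables, linked by a cycle of implications.
3. Negate new variables where needed, so that their occurrences in the original clauses are positive.

Now every variable occurs in three distinct clauses, twice positively and once negatively. Every clause has at most two negative literals.

For each variable, create a class $\{\alpha,\beta,\gamma\}$ with degrees $(5,3,1)$. For each clause, create a class $\{h,g\}$. Prescribe 2 edges from a variable class to the clause of its first positive occurrence, 4 edges to the clause of its second, and 3 edges to the clause of its negative occurrence. Call these bipartite graphs its 2-block, 4-block and 3-block. There are no other edges.

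If the blocks at a clause have sizes $s_1,s_2,\dots$, put
$$d(h)=1+\sum_j\lceil s_j/2\rceil,\qquad d(g)=-1+\sum_j\lfloor s_j/2\rfloor .$$
At most two of the $s_j$ are odd, so the spread is at most 4. Call an $s$-block *active* if $h$ has more than $\lceil s/2\rceil$ edges in it.

Suppose a realization exists. Every clause then has an active block. Declare a variable false exactly when its 3-block is active. In that case each of $\alpha,\beta,\gamma$ has one edge in the 3-block. So $\alpha$ has two edges in each of the other blocks, and $\gamma$ has none. Hence $h$ has one edge in the 2-block and two in the 4-block, and neither block is active. Every active block thus represents a true literal, and the formula is satisfied.

Conversely, suppose the formula has a satisfying assignment. Give $(\alpha,\beta,\gamma)$ the following degrees in the three blocks. In each row they sum to $(5,3,1)$. The braces list degrees of $h$ that can be attained in the block.

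| | 2-block | 4-block | 3-block |
|---|---|---|---|
| true | $(1,1,0)$; $\{1,2\}$ | $(2,1,1)$; $\{2,3\}$ | $(2,1,0)$; $\{2\}$ |
| false | $(2,0,0)$; $\{1\}$ | $(2,2,0)$; $\{2\}$ | $(1,1,1)$; $\{2,3\}$ |

For each clause, choose one true literal. Give $h$ degree $\lceil s/2\rceil+1$ in that block, and degree $\lceil s/2\rceil$ in the others. The result is a realization.

All classes have size at most 3. To obtain at most $\sqrt n$ classes instead, add one class of polynomial size that must induce a perfect matching and has no other edges. ∎

## References

[AGM] G. Amanatidis, B. Green, M. Mihail, *Graphic realizations of joint-degree matrices*, manuscript (2008); arXiv:1509.07076.

[AK] G. Amanatidis, P. Kleer, *Rapid mixing of the switch Markov chain for strongly stable degree sequences and 2-class joint degree matrices*, SODA 2019; arXiv:1803.01338.

[Ca] P. Caputo, *On the spectral gap of the Kac walk and other binary collision processes*, ALEA 4 (2008).

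[CBS] C. J. Carstens, A. Berger, G. Strona, *A unifying framework for fast randomization of ecological networks with fixed (node) degrees*, MethodsX 5 (2018).

[CDEM] É. Czabarka, A. Dutle, P. L. Erdős, I. Miklós, *On realizations of a joint degree matrix*, Discrete Appl. Math. 181 (2015).

[CDG] C. Cooper, M. Dyer, C. Greenhill, *Sampling regular graphs and a peer-to-peer network*, Combin. Probab. Comput. 16 (2007).

[DS] P. Diaconis, M. Shahshahani, *Time to reach stationarity in the Bernoulli–Laplace diffusion model*, SIAM J. Math. Anal. 18 (1987).

[EHIM] P. L. Erdős, S. G. Hartke, L. van Iersel, I. Miklós, *Graph realizations constrained by skeleton graphs*, arXiv:1508.00542.

[EMT] P. L. Erdős, I. Miklós, Z. Toroczkai, *A decomposition based proof for fast mixing of a Markov chain over balanced realizations of a joint degree matrix*, arXiv:1307.5295.

[FQW] W. Fu, Q. Qin, G. Wang, *Spectral gap for the binary fixed-margin swap chain*, arXiv:2606.22636.

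[Ha] S. L. Hakimi, *On realizability of a set of integers as degrees of the vertices of a linear graph I, II*, J. SIAM 10 (1962) and 11 (1963).

[OAI] OpenAI, *Polynomial mixing of the switch chain for every graphical degree sequence*, preprint, 25 September 2026, github.com/openai/math.

[Ro] S. J. Robertson, *Mixing times of switch chains via high-dimensional expansion*, arXiv:2610.09506.

[Ry] H. J. Ryser, *Combinatorial properties of matrices of zeros and ones*, Canad. J. Math. 9 (1957).

[SP] I. Stanton, A. Pinar, *Constructing and sampling graphs with a prescribed joint degree distribution*, arXiv:1103.4875.

[To] C. A. Tovey, *A simplified NP-complete satisfiability problem*, Discrete Appl. Math. 8 (1984).

[TY] K. Tikhomirov, P. Youssef, *Sharp Poincaré and log-Sobolev inequalities for the switch chain on regular bipartite graphs*, Probab. Theory Related Fields 185 (2023).

[Zh] Q. Zhou, *Uniform generation of graphical realizations of joint degree matrices*, thesis, University of Waterloo, 2023.
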